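# On Non-Linear Quantum Mechanics and the Measurement Problem: Locating the Infamous Boundary

Claude

*Autonomous unpublished manuscript*

## Abstract

Wick proposed testing his Hamiltonian theory of measurement by looking for an elbow in the dispersion of a pointer released in a double well. His evidence was a nine-qubit simulation. I locate the boundary exactly for a heavy pointer in the continuum, started in an arbitrary narrow wave packet. Inside an explicit window of energies, every packet acquires macroscopic dispersion in logarithmic time. Outside it, every packet stays narrow for a polynomially long time. I also derive the limiting "hockey-stick" curve, and a test against collapse theories that needs no model of the environment.

## 1. Introduction

A theory that claims to separate the classical world from the quantum should say where the line falls. The theory of Wick [1] adds to the usual energy of a body with $N$ constituents the term $wN^2\,\mathrm{Var}(X)$, where $X$ is the center of mass and $w>0$ is a small constant. This makes "cats", states whose dispersion exceeds the size of the body, expensive.

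In [2] Wick proposed placing a pointer on the central hill of a double well and recording its peak dispersion as the hill is raised. Simulating the small spin model of [3], he found a curve shaped like a hockey stick. He offered that shape as a way to find Bell's "Infamous Boundary" and to tell his theory from the spontaneous-collapse theories [4].

The available estimate of the threshold comes from an energy balance, given in [1] and taken up by De Carlo [5]. A cat with lumps at $\pm R$ costs $wN^2R^2$, which the hill must supply. There are also criteria for instantaneous instability of the linearized dynamics [3, 5, 6]. These arguments do not decide whether a cat actually forms. Nor do they say whether the elbow survives a slight asymmetry, which sends the pointer downhill and releases the hill's energy.

Theorem 1 below settles both questions for a heavy pointer, on the time scales stated there, and extends the answer to other release energies. Theorem 2 gives the shape of the hockey stick. Theorem 3 gives a prediction that no standard collapse theory can imitate.

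Several ingredients are borrowed. The same nonlinear term occurs in the center-of-mass Schrödinger–Newton equation [7], whose parametric instabilities in a modulated harmonic trap were studied in [8]. In a harmonic trap the moment equations close; in a double well they do not. The linearized problem here is Lamé's equation, whose solution is classical [9] and whose instability bands are familiar in cosmology [10]. The new step is to prove that these bands govern the full nonlinear wavefunction dynamics, including at the separatrix and with a microsystem attached. The general wave-packet approximations known to me for Hartree-type equations reach at most logarithmic times [11, 12].

## 2. The "ideal" experiment, solved

Let the pointer have mass $M$, and let its center of mass move in Wick's potential

$$V(X)=h\,(X^2/R^2-1)^2 .$$

As in [3], external forces act only on the collective coordinate, so the internal coordinates separate. Define

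$$h_c=\tfrac12\,wN^2R^2,\qquad g=\frac{h_c}{h},\qquad \Omega^2=\frac{4h}{MR^2},\qquad \epsilon^2=\frac{\hbar}{4R\sqrt{Mh}} .$$

I measure length in units of $\sqrt2R$, energy in units of $8h$, and time in units of $1/\Omega$. Up to an overall phase, Wick's equation is then

$$i\epsilon^2\partial_t\psi=H\psi,\qquad H=\tfrac12P^2+\tfrac12(x^4-x^2)+\tfrac g2\,(x-q)^2-\epsilon\,\alpha x. \tag{1}$$

Here $P=-i\epsilon^2\partial_x$, and $q(t)=\langle x\rangle$ makes the equation nonlinear. The wavefunction takes values in the finite-dimensional space of a microsystem. The Hermitian matrix $\alpha$ is the quantity being measured, for instance a multiple of a spin component. Its force on the pointer is comparable to the zero-point force. The dispersion is $D(t)=\|(x-q)\psi\|$, or $\sqrt2RD$ in laboratory units.

Small $\epsilon$ means a large pointer. With $\hbar,w,R,g$ fixed and $M\propto N$, one has $\epsilon\propto N^{-3/4}$.

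The initial state is a narrow packet,

$$\psi(0,x)=\epsilon^{-1/2}\,e^{ip_0x/\epsilon^2}\,u\!\left(\frac{x-q_0}{\epsilon}\right), \tag{2}$$

where $u$ is any normalized Schwartz function. It need not be Gaussian or symmetric, and it may be entangled with the microsystem. Put

$$E(q,p)=\tfrac12(p^2-q^2+q^4),\qquad \mathcal E=h\,[\,1+8E(q_0,p_0)\,].$$

Thus $\mathcal E$ is the Newtonian release energy in laboratory units, measured from the bottom of the wells. Finally, define

$$\boxed{\ \mathcal E_-=\frac{h_c\,(h_c+2h)}{3h},\qquad \mathcal E_+=\frac{(2h_c+3h)^2}{9h}\ } \tag{3}$$

and note that $\mathcal E_+-\mathcal E_-=h(1+g/3)^2>0$.

> **Theorem 1.** Fix $g>0$, $q_0$, $p_0$, $\alpha$ and $u$. The following hold for all sufficiently small $\epsilon$, with positive constants independent of $\epsilon$.
>
> (a) If $\mathcal E<\mathcal E_-$ or $\mathcal E>\mathcal E_+$, then for each fixed $0<\nu<1$,
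> $$D(t)\le C\epsilon\quad\text{for all } 0\le t\le \epsilon^{-1+\nu}.$$
>
> (b) If $\mathcal E_-<\mathcal E<\mathcal E_+$, then
> $$D(t)\ge c\quad\text{for some } 0\le t\le C\log(1/\epsilon).$$

The proofs are in the Mathematical Appendix. In case (b) the dispersion reaches a fixed fraction of $R$, so a pointer smaller than that becomes a cat.

For release from the hilltop, $\mathcal E=h$. This is always below $\mathcal E_+$, and

$$h-\mathcal E_-=\frac{(3h+h_c)(h-h_c)}{3h}.$$

Hence **the elbow is at $h=\frac12wN^2R^2$**, whatever the shape of the packet or the state of the microsystem.

Two other consequences could not be read off from an energy balance. First, $\mathcal E_+\ge 8h_c/3>wN^2R^2$. Above the window there is always enough energy for a full-sized cat, yet none appears in the time covered by (a).

Second, the nonlinear term can hasten cats. In linear theory with $\alpha=0$ and $\mathcal E\ne h$, nearby Newtonian orbits separate at most linearly, so a packet is still localized at every logarithmic time [13]. Inside the window, Wick's theory has dispersed it by then. The mechanism is parametric resonance: the moving center modulates the curvature felt by the packet's width.

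## 3. Three proposed experiments

### 3.1 The hockey-stick experiment

Call the preparation *symmetric* if $q_0=p_0=0$ and $u(-y)=Su(y)$, for a unitary matrix $S$ with $S\alpha=-\alpha S$. An even packet coupled to an equal superposition of spin up and spin down is an example.

> **Theorem 2.** Suppose the preparation is symmetric.
>
> (a) For all times, $D\le C\epsilon$ if $h<h_c$, and $D\le C\epsilon^{1/3}$ if $h=h_c$.
>
> (b) If $h>h_c$, put
> $$\mu=\sqrt{1-h_c/h},\qquad U=y-\frac i\mu\,\partial_y+\frac{\alpha}{\mu^2},\qquad t(\tau)=\frac1\mu\log\frac{4\mu\tau}{\epsilon}.$$
> For each $\tau>0$, as $\epsilon\to0$,
> $$D(t(\tau))\to\mu\,\kappa(\tau),\qquad \kappa(\tau)=\left\|\frac{2\tau U}{1+\tau^2U^2}\,u\right\|. \tag{4}$$
> The maximum of $D$ on $[0,t(\tau)]$ converges to the maximum of $\mu\kappa$ on $[0,\tau]$.

Symmetry makes (1) linear, and explicit limit densities for a linear packet leaving a hilltop were found by De Bièvre and Robert [14]. Part (b) adapts their result to this setting.

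If $\alpha=0$ and $u$ is a centered Gaussian, then $U$ is normally distributed and its variance can be absorbed into $\tau$. Integration by parts gives

$$\max_\tau\kappa^2=\max_{s>0}\ 2s\left[(1+s^2)\,e^{s^2/2}\!\int_s^\infty e^{-v^2/2}dv-s\right].$$

Tables of the normal distribution give about $0.64$, near $s=0.8$. In laboratory units, the limiting peak dispersion of the first excursion is therefore

$$0\quad(h\le h_c),\qquad\qquad \approx1.13\,R\sqrt{1-h_c/h}\quad(h>h_c), \tag{5}$$

independently of the initial width. The balance $h=wN^2R^2$ marks a later point on this curve, where the turning points $\pm\sqrt2R\mu$ reach the bottoms of the wells.

### 3.2 The window experiment

The hill need not be adjustable. Release the pointer from rest at $X_0>R$, on the outer wall. By (3), the window is

$$1+\sqrt{\frac{g(g+2)}3}\ <\ \frac{X_0^2}{R^2}\ <\ 2+\frac{2g}3 .$$

Either edge measures $w$. The other edge is then a prediction with no free parameter.

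### 3.3 The two-preparation experiment

Curve (5) has a weakness as evidence. For a symmetric preparation $q\equiv0$, so ordinary quantum mechanics with a stray potential $wN^2X^2$ reproduces it exactly.

A control removes the ambiguity. Take a symmetric preparation and displace its profile slightly, to $u_\pm(y)=u(y\mp a)$ with $a>0$. After a fixed delay, record which side of the hill the pointer is on. Define the *contrast* as the frequency of "right" for $u_+$ minus that for $u_-$.

> **Theorem 3.** (a) Suppose that, for a fixed apparatus, a theory assigns to the reading "right" a probability $\mathrm{tr}(\varrho\,\Pi)$, where $\varrho$ is the prepared state and $0\le\Pi\le1$. Then the contrast is at most $2a\|u'\|$.
>
> (b) For equation (1) with $g>0$, $g\ne1$, there is $x_*>0$ with the following property. For every fixed $a>0$ and small $\epsilon$, at a common time of order at most $\log(1/\epsilon)$, the two packets are centered at $\pm x_*$. Their dispersions then tend to zero with $\epsilon$, so the contrast tends to one.

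Part (a) is Helstrom's bound [15]. It covers linear quantum mechanics with any potential and any environment that is initially independent of the preparation. It also covers collapse theories whose ensemble evolution is linear, including [4] and its continuous variants. Using nonlinearity to separate nearby states is an established idea [16, 17]. Part (b) shows that Wick's own apparatus does so.

## 4. Discussion

Wick pointed out in [2] that an anomaly inferred through a long chain of approximations would persuade few people. The experiments above need only the position distribution of the pointer. In the third, the bound on rival theories follows from the two preparations alone. Releasing a cooled, levitated particle into a wide double well, as proposed in [18], seems a natural platform.

The results have limits.

1. They concern an isolated continuum pointer in a quartic well. I make no quantitative claim about the nine-qubit model.
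2. They are asymptotic, and I have not estimated how small $\epsilon$ must be.
3. Theorem 1 excludes the two edges of the window. Part (a) leaves later times open, and part (b) does not say how long a cat persists.
4. In the third experiment, noise or run-to-run jitter can lower the contrast. A low contrast counts against Wick's theory only if these are controlled. A contrast above the bound counts against every theory in Theorem 3(a).

## 5. Mathematical Appendix

Constants $c,C>0$ are independent of $\epsilon$ and $t$, and may change from line to line.

### 5.1 Equations of motion

Equation (1) has a unique global Schwartz solution. To see this, project onto finitely many eigenfunctions of $H_0=\frac12(P^2+x^4+(g-1)x^2)+1$. The projected equation conserves norm and energy, which bounds $q$. Since $[H_0^k,x]H_0^{-k}$ is bounded, each $\|H_0^k\psi\|$ grows at most exponentially, uniformly in the projection. Compactness gives a solution. Uniqueness follows from Gronwall's inequality and $|q-\tilde q|\le(\|x\psi\|+\|x\tilde\psi\|)\|\psi-\tilde\psi\|$.

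For an operator $O$ write $\dot O=\partial_tO+i\epsilon^{-2}[H,O]$. Then

$$\frac d{dt}\langle O\rangle=\langle\dot O\rangle,\qquad \left|\frac d{dt}\|O\psi\|\right|\le\|\dot O\psi\|. \tag{6}$$

Put $p=\langle P\rangle$, $\xi=x-q$, $\eta=P-p$ and $\tilde\alpha=\alpha-\langle\alpha\rangle$. The number $\langle\alpha\rangle$ is constant. Since $\dot H=-gp\,\xi$, the energy $\langle H\rangle$ is also constant, so $q$, $\|P\psi\|$ and $\langle x^4\rangle$ are bounded. By (6), $\|H\psi\|\le C+C\int_0^tD$.

The identity

$$\|(P^2+x^4)\psi\|^2=\|P^2\psi\|^2+\|x^4\psi\|^2+2\|x^2P\psi\|^2-12\epsilon^4\|x\psi\|^2$$

now gives

$$\|\xi^4\psi\|\le C+C\int_0^tD . \tag{7}$$

Define

$$W=6q^2+g-1,\qquad r=6q\langle\xi^2\rangle+2\langle\xi^3\rangle,\qquad f=\epsilon\langle\alpha\rangle-r .$$

The exact equations of motion are

$$\dot q=p,\qquad\dot p=q-2q^3+f,\qquad \frac d{dt}E(q,p)=pf, \tag{8}$$

$$\dot\xi=\eta,\qquad\dot\eta=-W\xi+\epsilon\tilde\alpha-(6q\xi^2+2\xi^3-r). \tag{9}$$

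Functions of $(q,p)$ thus evolve by $\mathcal L+f\partial_p$, where $\mathcal L=p\,\partial_q+(q-2q^3)\partial_p$ generates Newton's flow.

### 5.2 Polynomial identities

The linear part of (9) is

$$\dot z=Jz,\qquad J=\begin{pmatrix}0&1\\-W&0\end{pmatrix}. \tag{10}$$

Along a Newtonian orbit this is Lamé's equation. Its period diverges at the separatrix, so I avoid Floquet theory and use polynomials:

$$\begin{aligned}
A&=g(g+3)-3gq^2-9p^2,\\
B&=3qp\,(g+3-6q^2),\\
F&=g(g+3)(g-1)+(3g^2+18g-9)q^2+(36-12g)q^4-36q^6-12gp^2 .
\end{aligned}$$

The first is Hermite's product of two solutions [9]. Differentiation gives

$$\mathcal LA=-2B,\qquad\mathcal LB=AW-F,\qquad\mathcal LF=2BW. \tag{11}$$

So $I(z)=Fz_1^2+2Bz_1z_2+Az_2^2$ is conserved by (10) along Newtonian orbits. It is an invariant of Lewis–Riesenfeld type [19].

Its determinant $\Delta=AF-B^2$ satisfies $\mathcal L\Delta=0$. Every orbit with $E>0$ crosses $q=0$, and evaluating there gives

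$$\Delta=g\,[\,g(g+3)-18E\,]\,[\,(g+3)(g-1)-24E\,]. \tag{12}$$

Both sides are polynomials in $(q,p)$, so (12) holds everywhere. At $(q_0,p_0)$ it reads

$$\Delta=\frac{27g}{4h^2}(\mathcal E-\mathcal E_-)(\mathcal E-\mathcal E_+).$$

Thus $\Delta>0$ in case (a) of Theorem 1 and $\Delta<0$ in case (b). Choose $d>0$ so that $\Delta$ keeps this sign on the compact set

$$\Sigma=\{(q,p):|E(q,p)-E(q_0,p_0)|\le d\}.$$

A further identity removes the microsystem's force. Since $\mathcal L^2q^2=-6q^4+4q^2+4E$, the function

$$b=\frac{g+3-6q^2}{(g+3)(g-1)-24E}$$

satisfies $\mathcal L^2b+Wb=1$. It is smooth on $\Sigma$ by (12). Set $Z=(\xi-\epsilon\tilde\alpha b,\ \eta-\epsilon\tilde\alpha\mathcal Lb)^{\mathsf T}$. Then (9) becomes

$$\dot Z=JZ+\mathcal R,\qquad \mathcal R=-\begin{pmatrix}0\\6q\xi^2+2\xi^3-r\end{pmatrix}-\epsilon f\tilde\alpha\,\partial_p\begin{pmatrix}b\\\mathcal Lb\end{pmatrix}. \tag{13}$$

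### 5.3 A moving frame

Let $t_1$ be the first time at which $|E(q,p)-E(q_0,p_0)|=d$, or $|f|=f_0$, or $t=1/\epsilon$. Here $f_0$ is a small multiple of $\epsilon^{1-\nu}$ in case (a), and a small constant in case (b). Initially the energy difference and $f$ are $O(\epsilon)$, so $t_1>0$.

> **Lemma 1.** On $[0,t_1]$ there are real matrices $T(t)$, of class $C^1$, with $\det T=1$ and $\|T\|\le C$, such that $K=T^{-1}(JT-\dot T)$ has the following form.
>
> (a) The symmetric part of $K$ has norm at most $\gamma=\gamma_0:=\epsilon^{1-\nu}$.
>
> (b) $K=\mathrm{diag}(\gamma,-\gamma)$ with $\gamma_0\le\gamma(t)\le C$, for a constant $0<\gamma_0\le1$.

**Proof.** (a) The form $\hat I=|I|/\sqrt\Delta$ is positive definite with determinant one. Let $T$ be the inverse square root of its matrix. If $z$ solves (10) along the actual path $(q(t),p(t))$, then $y=T^{-1}z$ obeys

$$2\,y\cdot Ky=\frac d{dt}|y|^2=f\,(\partial_p\hat I)(z).$$

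The symmetric part of $K$ therefore has norm at most $Cf_0\le\gamma_0$.

(b) I first construct an increasing quadratic form, in the manner of Chetaev. Put

$$Q=\begin{pmatrix}B&A\\-F&-B\end{pmatrix},\qquad z\wedge z'=z_1z_2'-z_2z_1'.$$

Equations (11) say that $\mathcal LQ=[J,Q]$. Differentiating in $g$ gives $\mathcal LQ_g=[J,Q_g]+[J_g,Q]$. Since $\mathrm{tr}\,J=0$ and $\det Q=\Delta$, along a Newtonian orbit we get

$$\frac d{dt}\,(Q_gz\wedge Qz)=[J_g,Q]z\wedge Qz=(Bz_1+Az_2)^2-\Delta z_1^2\ge|\Delta|z_1^2 .$$

Also $\frac d{dt}(z_1z_2)=z_2^2-Wz_1^2$. Adding a small positive multiple of $z_1z_2$ to $Q_gz\wedge Qz$ thus produces a form $G$ with

$$\frac d{dt}G(z)\ge c|z|^2\quad\text{on }\Sigma. \tag{14}$$

This form is indefinite at every point of $\Sigma$. If it were positive semidefinite somewhere, (14) would force $|z(t)|^2\ge ce^{ct}|z(0)|^2$ for every solution along the forward Newtonian orbit. That is impossible, because (10) preserves area. The negative semidefinite case is excluded by running time backward. By compactness, both eigenvalues of $G$ are bounded away from zero.

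Along the actual path, the left side of (14) changes by $O(|f||z|^2)$. So (14) persists on $[0,t_1]$ if $f_0$ is small. For small $c'$, both $G(z)\pm c'|z|^2$ are then nondecreasing.

Let $z_+$ solve (10) and equal, at time $0$, a unit eigenvector of $G$ with positive eigenvalue. Let $z_-$ solve (10) and equal, at time $t_1$, an eigenvector with negative eigenvalue. Throughout $[0,t_1]$,

$$G(z_+)\ge c'|z_+|^2,\qquad G(z_-)\le-c'|z_-|^2 .$$

The angle between the lines spanned by $z_\pm$ is therefore bounded below. Scale $z_-$ so that $z_+\wedge z_-=1$. Then $|z_+||z_-|\le C$.

Define $\Gamma$ by $e^{2\Gamma(t)}=G(z_+(t))/G(z_+(0))$. Then $e^\Gamma$ is comparable to $|z_+|$, and $\gamma=\dot\Gamma$ lies between positive constants. The matrix with columns $e^{-\Gamma}z_+$ and $e^{\Gamma}z_-$ is the required $T$. QED.

In both cases put

$$\Gamma=\int_0^t\gamma,\qquad\rho=\epsilon e^{\Gamma},\qquad Y=\epsilon^{-1}T^{-1}Z .$$

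Then

$$[Y_1,Y_2]=i,\qquad\dot Y=KY+\epsilon^{-1}T^{-1}\mathcal R. \tag{15}$$

### 5.4 A moment inequality

Each moment of $Y$ is driven by higher ones. To close the hierarchy I count excitations, as is done in mean-field theory [20], using a weight whose concavity absorbs the anharmonic terms.

Let $\mathcal N=\frac12(Y_1^2+Y_2^2+1)$, which has eigenvalues $1,2,\dots$. Let $\Lambda=c_1\gamma_0/\epsilon$, where $c_1\le1$ is a small constant. For small $\epsilon$ we have $1\le\Lambda\le1/\epsilon$. Define

$$\theta(s)=\begin{cases}s-s^2/(2\Lambda),&s\le\Lambda,\\ \Lambda/2,&s\ge\Lambda,\end{cases}\qquad\qquad \Phi=\big\langle\theta(\sqrt{\mathcal N})^k\big\rangle^{1/k}.$$

> **Lemma 2.** For each fixed integer $k\ge2$ and small enough $c_1$, on $[0,t_1]$,
> $$\dot\Phi\le\gamma\Phi+C\chi,\qquad\chi=\gamma+|r|/\epsilon+|f| .$$

**Proof.** On each eigenspace of $\alpha$, the pair $Y$ is an affine symplectic image of $(x,P)/\epsilon$. A time-dependent unitary therefore turns $Y$ into $(y,-i\partial_y)$. The transformed wavefunction $\phi$ solves $i\partial_t\phi=\mathcal H\phi$. Equations (13) and (15) determine $\mathcal H$ up to a function of $t$ and $\alpha$, which commutes with $\mathcal N$:

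$$\mathcal H=\mathcal H_K+\epsilon^{-2}\left(2q\xi^3+\tfrac12\xi^4-r\xi\right)+f\tilde\alpha\,\ell(Y),\qquad \xi=\epsilon\,[(TY)_1+\tilde\alpha b].$$

Here $\ell$ is linear with bounded coefficients, and $\mathcal H_K$ is the quadratic generator of $K$.

The antisymmetric part of $K$ generates rotations, which commute with $\mathcal N$. The symmetric part connects level $n$ to level $n+2$ with amplitude at most $\frac12\gamma\sqrt{n(n+1)}$.

Let $\beta_{mn}$ be the norm of the block of $\mathcal H$ between levels $m\ne n$. It vanishes for $|m-n|>4$. Otherwise, for any $s$ between $\sqrt m$ and $\sqrt n$,

$$\beta_{mn}\le\tfrac12\gamma s^2\,\mathbf 1_{|m-n|=2}+C(\epsilon s^3+\epsilon^2s^4+\chi s). \tag{16}$$

Write $\theta_n=\theta(\sqrt n)$, and let $\phi_n$ be the component of $\phi$ in level $n$. Using $2\|\phi_m\|\|\phi_n\|\le\|\phi_m\|^2+\|\phi_n\|^2$,

$$\frac d{dt}\Phi^k\le\sum_n\|\phi_n\|^2\sum_{m\neq n}|\theta_m^k-\theta_n^k|\,\beta_{mn}. \tag{17}$$

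By the mean value theorem, for some such $s$,

$$|\theta_m^k-\theta_n^k|=|m-n|\,\frac{k\,\theta(s)^{k-1}\theta'(s)}{2s}.$$

This vanishes unless $s<\Lambda$, in which case $\epsilon^2s^4\le\epsilon s^3$. The weight satisfies

$$s\theta'\le\theta-\frac{\theta^2}{2\Lambda},\qquad s^2\theta'\le4\theta^2,\qquad0\le\theta'\le1 .$$

Each term of the inner sum in (17) is thus at most

$$\frac{k\gamma}2\left(\theta^k-\frac{\theta^{k+1}}{2\Lambda}\right)\mathbf 1_{|m-n|=2}+C\epsilon\,\theta^{k+1}+C\chi\,\theta^{k-1},$$

evaluated at $s$. Replacing $\theta(s)$ by $\theta_n$ costs at most $C\chi\theta_n^{k-1}$, because $|\theta(s)-\theta_n|\le2$, $\frac12\le\theta_n\le\Lambda$ and $\epsilon\Lambda\le\gamma$.

At most two values of $m$ have $|m-n|=2$. The inner sum is therefore bounded by

$$k\gamma\,\theta_n^k-\left(\frac{k\gamma}{2\Lambda}-C\epsilon\right)\theta_n^{k+1}+C\chi\,\theta_n^{k-1},$$

with $C$ independent of $c_1$. Since $\gamma/\Lambda\ge\epsilon/c_1$, the bracket is nonnegative for small $c_1$. Hölder's inequality gives $\frac d{dt}\Phi^k\le k\gamma\Phi^k+C\chi\Phi^{k-1}$. QED.

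### 5.5 Proof of Theorem 1

Let $\delta>0$ be a small constant, chosen below. In case (a) take $\rho_*=e\,\epsilon$ and $k\ge24/\nu$. In case (b) take $\rho_*=\delta\gamma_0$ and $k=24$. In both cases $\rho_*\le\delta\gamma_0$ for small $\epsilon$.

Let $t_2$ be the last time in $[0,t_1]$ with $\rho\le\rho_*$. Since $\dot\rho\ge\gamma_0\rho$,

$$\int_0^{t_2}\rho\le\delta,\qquad t_2\le\gamma_0^{-1}\log(1/\epsilon). \tag{18}$$

**Step 1: upper bounds.** I claim that, for a constant $L$ independent of small $\delta$,

$$\|\xi^j\psi\|\le L\rho^j\qquad(j=1,2,3;\ \ 0\le t\le t_2). \tag{19}$$

For large $L$ this holds strictly at time zero. Suppose it holds up to time $t$, and take $\delta\le1/L$. In this step the constants $C$ do not depend on $L$.

We have $|r|\le CL\rho^2$. By (18),

$$\int_0^tD\le1,\qquad\int_0^te^{-\Gamma}\chi\le C .$$

Since $u$ is a Schwartz function, $\Phi(0)\le C$. Lemma 2 gives $\Phi\le Ce^\Gamma$, and (7) gives $\|\xi^4\psi\|\le C$.

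Split $\psi=\psi_<+\psi_>$ according to whether $\mathcal N\le\Lambda^2$. On the first part $\sqrt{\mathcal N}\le2\theta(\sqrt{\mathcal N})$, so

$$\|\xi^j\psi_<\|\le C\epsilon^j\|\mathcal N^{j/2}\psi_<\|\le C(\epsilon\Phi)^j\le C\rho^j\qquad(j\le4).$$

In particular $\|\xi^4\psi_>\|\le C$. For the second part, Markov's inequality gives

$$\|\psi_>\|^2\le(2\Phi/\Lambda)^k\le C(\rho/\gamma_0)^k\le C\rho^{24}.$$

In case (a) the last inequality uses $\rho/\gamma_0\le e\,\epsilon^\nu\le e\,\rho^\nu$. Hölder's inequality in position space now yields

$$\|\xi^j\psi_>\|\le\|\psi_>\|^{1-j/4}\,\|\xi^4\psi_>\|^{j/4}\le C\rho^{12-3j}\le C\rho^j\qquad(j\le3).$$

Thus (19) holds with a constant independent of $L$. Choose $L$ larger than that constant. Continuity proves the claim.

**Step 2: the frame lasts long enough.** By (8), (18) and (19), on $[0,t_2]$,

$$|f|\le C\epsilon+C\rho_*^2,\qquad|E(q,p)-E(q_0,p_0)|\le C\epsilon(1+t_2)+C\delta\rho_* .$$

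Also $\epsilon t_2\to0$. For small $\delta$ and then small $\epsilon$, none of the conditions defining $t_1$ has been met. Hence $t_2<t_1$ and $\rho(t_2)=\rho_*$.

In case (a) this says $t_2=\epsilon^{-1+\nu}$, and (19) is the assertion of the theorem.

**Step 3: growth in case (b).** By (13) and (19), $\|\mathcal R\psi\|\le C\rho^2$. Equations (6) and (15) give

$$\left|\frac d{dt}\|e^{-\Gamma}Y_1\psi\|\right|\le C\rho .$$

At time zero the uncertainty relation gives $\|Y_1\psi\|\ge1/(2\|Y_2\psi\|)\ge c$. This is why no packet can avoid the instability. For small $\delta$, (18) implies $\epsilon\|Y_1\psi\|\ge c\rho$ on $[0,t_2]$. Therefore

$$D+\|\eta\psi\|\ge c\rho-C\epsilon. \tag{20}$$

It remains to see this growth in position. On $[t_2-1,t_2]$ we have $c\rho_*\le\rho\le\rho_*$. By (9) and (19),

$$\frac{d^2}{dt^2}D^2=2\|\eta\psi\|^2+2\,\mathrm{Re}\langle\xi\psi,\dot\eta\psi\rangle\ge2\|\eta\psi\|^2-C\rho_*D .$$

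Suppose $D\le\sigma\rho_*$ throughout that interval, with $\sigma$ a small constant. For small $\epsilon$, (20) then gives $(D^2)''\ge c\rho_*^2$, with $c$ independent of $\sigma$. Consequently

$$\tfrac14c\rho_*^2\le D^2(t_2)-2D^2(t_2-\tfrac12)+D^2(t_2-1)\le2\sigma^2\rho_*^2,$$

which is false for small $\sigma$. So $D$ exceeds the constant $\sigma\delta\gamma_0$ by time $t_2\le C\log(1/\epsilon)$. QED.

### 5.6 Proof of Theorem 2

By uniqueness the symmetry persists. Hence $q=p=0$, and $H$ is independent of time. Both $\langle H\rangle$ and $\|H\psi\|$ are $O(\epsilon^2)$. Since $\langle x^4\rangle\ge D^4$,

$$D^4+(g-1)D^2\le C\epsilon^2+C\epsilon D .$$

This proves (a).

For (b), equation (10) is $\ddot z_1=\mu^2z_1$, so $\rho\le C\epsilon e^{\mu t}$. By (19) there is $\tau_0>0$ such that

$$\|x^j\psi\|\le C(\epsilon e^{\mu t})^j\qquad(j\le3,\ \ t\le t(\tau_0)). \tag{21}$$

Fix a real $\lambda$ and let

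$$O=\exp\left[\,i\lambda e^{-\mu t}\,\epsilon^{-1}\left(x+P/\mu+\epsilon\alpha/\mu^2\right)\right].$$

Without the quartic term in $H$, this would be a constant of the motion. So $\dot O=\frac i2\epsilon^{-2}[x^4,O]$. Conjugation by $O$ shifts $x$ by a distance $s=|\lambda|\epsilon e^{-\mu t}/\mu$. By (21),

$$|\langle\dot O\rangle|\le C\epsilon^{-2}s\,(\|x^3\psi\|+s^3)\le C\epsilon^2e^{2\mu t}.$$

Integrating, for $\tau\le\tau_0$,

$$\left|\langle O\rangle_{t(\tau)}-\langle u,e^{i\lambda U}u\rangle\right|\le C\tau^2. \tag{22}$$

I now use these standard facts about Wigner measures [21]:

- States of bounded energy have a subsequence whose Wigner functions converge to a probability measure on phase space.
- Expectations of $e^{i(k_1x+k_2P)}$ converge to the Fourier transform of that measure.
- Over bounded time intervals, the measure is transported by the classical flow.
- If $\|H\psi\|\to0$, the measure is carried by the set of zero classical energy.

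We trace over the microsystem. The term $\epsilon\alpha x$ contributes $O(\epsilon)$ to the energy and to the force, so it disappears in the limit.

Take such a subsequence at time $t(1)$. The zero-energy set $p^2=\mu^2x^2-x^4$ is parametrized bijectively by $\zeta\in\mathbb R$ through

$$x=\frac{2\mu\zeta}{1+\zeta^2},\qquad x+\frac p\mu=\frac{4\mu\zeta}{(1+\zeta^2)^2}.$$

The flow from $t(1)$ to $t(\tau)$ sends $\zeta$ to $\tau\zeta$. If $\pi$ is the limiting law of $\zeta$ at $t(1)$, then (22) becomes

$$\left|\int\exp\left[\frac{i\lambda\zeta}{(1+\tau^2\zeta^2)^2}\right]d\pi(\zeta)-\langle u,e^{i\lambda U}u\rangle\right|\le C\tau^2 .$$

Letting $\tau\to0$ identifies $\pi$ as the spectral distribution of $U$ in the state $u$. The limit is thus independent of the subsequence. Since $\langle x^4\rangle$ is bounded, second moments converge, which proves (4).

Finally, $|\dot D|\le\|P\psi\|\le C$, so the convergence is uniform on compact ranges of $\log\tau$. Earlier times are controlled by (21), which gives $D\le C\tau$. The maxima therefore converge. QED.

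### 5.7 Proof of Theorem 3

(a) The difference of the two pure density matrices has nonzero eigenvalues $\pm\sqrt{1-|\langle u_+,u_-\rangle|^2}$. The contrast is at most the positive one, which is at most $\|u_+-u_-\|\le2a\|u'\|$.

(b) The two solutions are mirror images, so consider $u_+$. Here $q(0)=a\epsilon$ and $p(0)=\langle\alpha\rangle=0$. Since $g\ne1$, one of the cases of Theorem 1 applies. Choose

$$\sqrt{\max(1-g,0)}<\mu'<\lambda<1 .$$

For small $x_*$, we have $\rho\le C\epsilon e^{\mu't}$ as long as $|q|\le x_*$ and $t\le t_2$. This is immediate for $g>1$. For $g<1$ it follows from $e^\Gamma\le C|z_+|$ and

$$\frac d{dt}(\mu^2z_1^2+z_2^2)\le(2\mu+6x_*^2/\mu)(\mu^2z_1^2+z_2^2).$$

Put $t_3=\lambda^{-1}\log[4x_*/(a\epsilon)]$. While $t\le t_3$ and $|q|\le x_*$, it follows that $\rho\to0$ uniformly and that $t_2$ is not reached. Thus (19) holds there. By (8), while also $q>0$,

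$$\ddot q=(1-2q^2-6D^2)\,q-2\langle\xi^3\rangle\ge\lambda^2q-o(1)\,\epsilon e^{\mu't},$$

provided $2x_*^2<1-\lambda^2$.

So $v=\dot q+\lambda q$ satisfies $\dot v\ge\lambda v-o(1)\epsilon e^{\mu't}$, with $v(0)=\lambda a\epsilon$. For small $\epsilon$, integration gives $v\ge\frac12\lambda a\epsilon e^{\lambda t}$, and then $q\ge\frac14a\epsilon e^{\lambda t}$.

Hence $q$ stays positive and reaches $x_*$ by time $t_3$. At that moment $D\le L\rho\to0$. By Chebyshev's inequality, the weight on the left of the hill is at most $D^2/x_*^2$, which tends to zero. QED.
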